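\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\EP}{{\rm EP}}
\newcommand{\Wh}{{\rm Wh}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Ext-branching laws for ladder representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 11F70}

\begin{abstract}
We compute every group $\Ext^i_{\GL_n(F)}[\pi_1,\pi_2]$ for ladder representations $\pi_1$ of $\GL_{n+1}(F)$ and $\pi_2$ of $\GL_n(F)$. The answer is a product formula which refines Prasad's formula for the Euler--Poincar\'e characteristic.
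\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field, and let $\pi_1,\pi_2$ be irreducible smooth complex representations of $\GL_{n+1}(F)$ and $\GL_n(F)$. Prasad proved in \cite{Pr} that
$$P[\pi_1,\pi_2](\tau)=\sum_{i\geq 0}\dim \Ext^i_{\GL_n(F)}[\pi_1,\pi_2]\,\tau^i$$
is a polynomial, and that its value at $\tau=-1$ is $1$ if both representations are generic and $0$ otherwise. He conjectured that $P=1$ in the generic case. This was proved by Chan and Savin \cite{CS}, and extended to standard modules by Chan \cite{Ch2}.

For a non-generic pair, the Euler--Poincar\'e formula says only that the Ext groups cancel one another, and one would like to know what is being cancelled. The constant term of $P$ is understood. For representations of Arthur type it is the subject of a conjecture of Gan, Gross and Prasad \cite{GGP}, proved in \cite{Ch1}, and the general case is treated in \cite{Ch3}. In higher degrees, Qadri \cite{Q} has decided when $P\neq 0$ for representations of Arthur type induced from discrete series and their Aubert--Zelevinsky duals. Chan and Qadri \cite{CQ} give a sufficient condition for $P\neq0$ for general representations of Arthur type. These are non-vanishing theorems, and they leave open the dimensions of the Ext groups.

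In this paper we determine the whole polynomial $P$ when, on each cuspidal line, the two representations are ladder representations in the sense of Lapid and M\'inguez \cite{LM}. This class contains the characters, the essentially square-integrable representations, the Speh representations, and all irreducible representations with multiplicity free cuspidal support. No unitarity is assumed, and the multiplicities in the cuspidal support can be arbitrarily large. We find that either $P=0$, or
$$P=\tau^s\prod_{\sigma}\bigl(1+\tau^{2t_\sigma-1}\bigr).$$
Thus, up to a shift, the Ext groups have the Betti numbers of a product of odd dimensional spheres. The vanishing of $P$, the shift $s$ and the integers $t_\sigma$ are read off in one pass through the endpoints of the segments of $\pi_1$ and $\pi_2$.

The proof starts from the resolution of a ladder by standard modules. Taking Whittaker coinvariants gives a complex whose homology is $\Wh(\pi_1)\otimes\Wh(\pi_2^\vee)$. We filter it by the order of the pole at $s=1/2$ of the Rankin--Selberg $L$-function, and show that the associated graded complex computes the Ext groups. This explains the Euler--Poincar\'e formula. (That formula was compared with expansions in standard modules, in the Grothendieck group, in \cite[\S4]{Ch2}.) After cancellation, the graded complex turns out to be the Koszul complex of a complete intersection. The part of the differential which is lost on passing to the graded complex is what allows us to recognize it as such.

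The main result is Theorem \ref{main}. Corollary \ref{list} lists all the polynomials which occur. As an application, Theorem \ref{same} computes the Ext groups between any two ladder representations of the same group, extending the results of Dat \cite{Dat} and Orlik \cite{Or} on generalized Steinberg representations. We do not obtain a formula for all irreducible representations. In particular, products of several Speh representations on one cuspidal line are not covered in general.

\section{Preliminaries}

We write $\nu=|\det|$, and $\times$ for normalized parabolic induction. Let $\rho$ be an irreducible cuspidal representation, and let $\beta\leq\gamma$ be real numbers with $\gamma-\beta\in\Z$. We denote by $\delta(\beta,\gamma)=\delta_\rho(\beta,\gamma)$ the essentially square-integrable representation with cuspidal support
$$\rho\nu^{\beta+1/2},\ \rho\nu^{\beta+3/2},\ \dots,\ \rho\nu^{\gamma-1/2}.$$
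For $\beta=\gamma$ this is the trivial representation of $\GL_0(F)$. We call $\beta$ and $\gamma$ the lower and upper \emph{endpoints} of the segment.

A \emph{cuspidal line} is a set $\Lambda=\{\rho\nu^k: k\in\Z\}$. Every irreducible representation $\pi$ is a product of representations $\pi_\Lambda$ supported on distinct lines. A product of representations $\delta(\beta,\gamma)$, in which the upper endpoints decrease along each line, is a standard module. The functor $\Wh$ of Whittaker coinvariants is exact, and is one dimensional on every standard module.

A \emph{ladder} is the Langlands quotient of $\delta(\beta_1,\gamma_1)\times\cdots\times\delta(\beta_r,\gamma_r)$, where all the endpoints are congruent modulo $\Z$, and
$$\beta_1>\cdots>\beta_r,\qquad \gamma_1>\cdots>\gamma_r,\qquad \beta_i<\gamma_i.$$
We allow $r=0$. The contragredient of a ladder is a ladder. Call $w\in S_r$ admissible if $\beta_{w(i)}\leq\gamma_i$ for all $i$, and in that case put
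$$M_w=\delta(\beta_{w(1)},\gamma_1)\times\cdots\times\delta(\beta_{w(r)},\gamma_r).$$

We shall use three results from representation theory. The first lifts the determinantal formula of \cite{LM} to an exact sequence, cf.\ \cite{Su}, \cite{BC}.

\begin{prop}\label{bgg}
A ladder has a finite resolution whose term in degree $i$ is the direct sum of the $M_w$ with $w$ admissible of length $i$. The component $M_w\to M_{w'}$ of the differential is injective if $w$ covers $w'$ in the Bruhat order, and is zero otherwise.
\end{prop}

This is the image of the Bernstein--Gelfand--Gelfand resolution of a finite dimensional $\mathfrak{gl}_r$-module under the exact functor of Arakawa and Suzuki. It is carried to an arbitrary cuspidal line by the equivalences of \cite{Lu} and \cite{BK}. The injectivity comes from that of the nonzero maps between Verma modules.

\begin{thm}[{\cite[Theorem 1.1]{Ch2}}]\label{chan}
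Let $M$ and $M'$ be standard modules of $\GL_{n+1}(F)$ and $\GL_n(F)$. Then $\Ext^i_{\GL_n(F)}[M,M'^\vee]$ is one dimensional for $i=0$, and zero for $i>0$.
\end{thm}

Choose Whittaker functionals on $M$ and $M'$ for inverse additive characters. For $v\in M\otimes M'$, let $\Psi(s,v)$ be the corresponding Rankin--Selberg integral. It satisfies $\Psi(s,gv)=|\det g|^{1/2-s}\Psi(s,v)$ for $g\in\GL_n(F)$. Let $q$ be the order of the residue field.

\begin{thm}[{\cite[Theorem 8.2, Proposition 9.4]{JPSS}}]\label{jpss}
The integrals $\Psi(s,v)$ span the fractional ideal of $\C[q^{\pm s}]$ generated by $\prod L(s,\delta\times\delta')$, where $\delta,\delta'$ run over the essentially square-integrable factors of $M,M'$. For $\beta<\gamma$ and $\beta'<\gamma'$,
$$L(s,\delta_\rho(\beta,\gamma)\times\delta_{\rho'}(\beta',\gamma')^\vee)=\prod_{j=1}^{\min(\gamma-\beta,\,\gamma'-\beta')}L(s+\gamma-\beta'-j,\rho\times\rho'^\vee).$$
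\end{thm}

In particular, such a factor is regular at $s=1/2$ unless the line of the second segment is $\nu^{1/2}$ times the line of the first. In that case we may take $\rho'=\rho$, and then
\begin{equation}\label{pole}
\text{there is a pole at } s=1/2 \quad\Longleftrightarrow\quad \beta<\beta'<\gamma<\gamma'.
\end{equation}
This pole is simple.

We also need Gaussian elimination for complexes, in the form known as algebraic Morse theory, cf.\ \cite{Sk}. Given a finite dimensional complex with a homogeneous basis, write $v\to v'$ if the basis vector $v'$ occurs in the boundary of the basis vector $v$.

\begin{lemma}\label{morse}
Suppose that some of the basis vectors are matched in disjoint pairs $(v,v^*)$ with $v\to v^*$. Suppose that there is no cycle $v_1\to v_2^*,\ v_2\to v_3^*,\ \dots,\ v_m\to v_1^*$ with $m\geq2$ and the $v_i$ distinct. Then the unmatched vectors are a basis of a complex with the same homology. Its matrix coefficient from $w$ to $w'$ is a sum over the zigzags
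$$w\to v_1^*\leftarrow v_1\to\cdots\to v_m^*\leftarrow v_m\to w'\qquad(m\geq0,\ v_i\neq v_{i+1}).$$
A zigzag contributes $(-1)^m$ times the product of the coefficients of its forward arrows, divided by the product of those of its backward arrows.
\end{lemma}

We call $v$ the \emph{upper} and $v^*$ the \emph{lower} member of a pair.

\section{Branching laws for ladders}\label{statement}

The result to be refined is the following.

\begin{thm}[{\cite[Theorem 4.2]{Pr}}]\label{prasad}
For representations $\pi_1$ of $\GL_{n+1}(F)$ and $\pi_2$ of $\GL_n(F)$ of finite length, the Ext groups are finite dimensional, and
$$\EP_{\GL_n(F)}[\pi_1,\pi_2]=\dim\Wh(\pi_1)\cdot\dim\Wh(\pi_2).$$
\end{thm}

\noindent{\bf Definition:} A pair $(\pi_1,\pi_2)$ of irreducible representations of $\GL_{n+1}(F)$ and $\GL_n(F)$ is \emph{of ladder type} if, for every cuspidal line $\Lambda$, the components $\pi_{1,\Lambda}$ and $\pi_{2,\nu^{1/2}\Lambda}$ are both ladders or both generic.

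\medskip

Any two ladders can be completed to a pair of ladder type by multiplying them with generic representations on unrelated lines. We do this without comment in the examples.

To a pair of ladder type we attach a word $W$ in four letters $o_1,o_2,c_1,c_2$. Take a line $\Lambda$ for which the two components are not both generic, and describe both by means of one $\rho\in\Lambda$. The endpoints for $\pi_1$ then lie in $\frac12+\Z$, and those for $\pi_2$ in $\Z$. Write $o_k$ (an \emph{opening of colour} $k$) at each upper endpoint for $\pi_k$, and $c_k$ (a \emph{closing}) at each lower endpoint. Read the letters from $+\infty$ to $-\infty$, with $o_k$ before $c_k$ if they stand at the same point. The word $W$ is the concatenation of these words over all such $\Lambda$, in any order.

At any point of $W$, let $f_k$ be the number of letters $o_k$ read so far, minus the number of letters $c_k$.

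\begin{thm}\label{main}
Let $(\pi_1,\pi_2)$ be of ladder type. Then $\Ext^i_{\GL_n(F)}[\pi_1,\pi_2]\neq0$ for some $i$ if and only if
\begin{enumerate}
\item[(a)] $|f_1-f_2|\leq1$ at every point of $W$, and
\item[(b)] no two consecutive letters of $W$ are equal.
\end{enumerate}
Suppose that {\rm(a)} and {\rm(b)} hold. Set aside the first and the last letter of $W$, and cut the rest into brackets of two consecutive letters. Let the height $t$ of a bracket be the value of $\min(f_1,f_2)$ just before it. Then $P[\pi_1,\pi_2]$ is the product, over all the brackets, of the factors
$$\begin{array}{ll}
1+\tau^{2t-1}&\text{for } (c_1c_2)\text{ and }(c_2c_1),\\[2pt]
\tau^t&\text{for }(o_kc_k)\text{ and }(c_ko_k),\ k=1,2,\\[2pt]
1&\text{for every other bracket.}
\end{array}$$
\end{thm}

If both representations are generic, then $W$ is empty and the product is $1$.

\begin{example}
For the trivial representation of $\GL_{n+1}(F)$ and the Steinberg representation of $\GL_n(F)$, we have $W=o_1(o_2o_1)(c_1o_1)^{n-1}(c_1c_2)c_1$. Hence $P=\tau^{n-1}(1+\tau)$, in agreement with the known cohomology of the Steinberg representation. With the roles of the two representations exchanged and $n\geq2$, the word begins with $o_1o_2o_2$, and all the Ext groups vanish.
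\end{example}

\begin{example}
Let $U(a,b)$ be the Speh representation with $\gamma_i=(a+b+1)/2-i$ and $\beta_i=\gamma_i-a$ for $1\leq i\leq b$. Take $\pi_1=U(a,b)$ with $a>b\geq2$, and put $m=b-1$. For $\pi_2=U(a,b-1)$, $U(a-1,b)$ and $U(b-1,a)$, the word is
$$o_1\,(o_2o_1)^m\,(o_2c_2)^e\,(c_1c_2)^m\,c_1,$$
with $e=0$, $1$ and $a-m$ respectively. Therefore
$$P=\tau^{me}(1+\tau)(1+\tau^3)\cdots(1+\tau^{2m-1}).$$
\end{example}

\begin{cor}\label{list}
As $n$ and the pair of ladder type vary, the polynomials $P[\pi_1,\pi_2]$ are exactly $0$, $1$, and
$$\tau^s\prod_{t=1}^m(1+\tau^{2t-1})^{k_t},\qquad s\geq0,\quad m\geq1,\quad k_1,\dots,k_m\geq1.$$
In particular, if the Ext groups do not all vanish, their total dimension is a power of $2$, and the lowest and the highest nonzero groups are one dimensional.
\end{cor}

\begin{proof}
Under (a) and (b), the height starts and ends at $0$. It rises by one across a bracket of two openings, falls by one across a bracket of two closings, and is otherwise unchanged. So $P$ has the stated form.

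Conversely, take a word made of $o_1$, then brackets $(o_2o_1)$, $(c_1c_2)$ and $(o_2c_2)$, then $c_1$, in which the height stays nonnegative and returns to $0$. It satisfies (a) and (b). It comes from two ladders, as one sees by placing its letters at strictly decreasing points of $\frac12+\Z$ and $\Z$ according to colour. We can arrange to have $k_t$ brackets $(c_1c_2)$ at height $t$, and $s$ brackets $(o_2c_2)$ at height $1$. The values $0$ and $1$ were seen above.
\end{proof}

The next three sections prove Theorem \ref{main}. The case of the empty word is contained in Theorem \ref{chan}, so we assume that $W$ is not empty.

\section{A complex of arc diagrams}

A \emph{diagram} $w$ joins each closing of $W$, by an arc, to an earlier opening of the same colour, in such a way that every letter is used once. Two arcs are disjoint, nested, or crossing. Let $\ell(w)$ be the number of nested pairs of arcs of the same colour.

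A \emph{move} exchanges the openings of two nested arcs of the same colour, so that they come to cross. We write $w\to w'$ if $w'$ is obtained from $w$ by a move and $\ell(w')=\ell(w)-1$. An arc of the other colour is \emph{caught} by the move if it opens between the two openings and closes between the two closings.

A diagram is the same thing as a choice of an admissible permutation for each of the ladders which contribute to $W$. Then $\ell$ is the sum of the lengths, and the arrows are the covering relations in the Bruhat order.

Let $\chi(w)$ be the number of crossing pairs of arcs of different colours. Let $h(w)$ be the number of these pairs in which the arc of colour $2$ opens first.

\begin{lemma}\label{weight}
The number $2h(w)-\chi(w)$ is independent of $w$. A move increases $h$ by the number of arcs that it catches.
\end{lemma}

\begin{proof}
Take an arc $A$ of colour $2$. Consider the value of $f_1$ at its closing, minus the value at its opening. This is the number of arcs of colour $1$ which cross $A$ and open after it, minus the number which cross $A$ and open before it. Summing over $A$ gives $2h-\chi$, and the sum depends only on $W$.

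An arc caught by a move crosses neither of the two arcs before the move, and crosses both afterwards. Any other arc of that colour crosses the same number of the two arcs before and after. So $\chi$ increases by twice the number of arcs caught.
\end{proof}

\begin{prop}\label{complex}
There is a complex $(D,\partial)$ with the diagrams as a basis, graded by $\ell$, such that $w'$ occurs in $\partial w$ if and only if $w\to w'$. Let $\partial_0$ be the part of $\partial$ which preserves $h$. Then
$$\Ext^i_{\GL_n(F)}[\pi_1,\pi_2]\cong H_i(D,\partial_0)^*.$$
\end{prop}

\begin{proof}
Resolve the ladder components of $\pi_1$ and $\pi_2^\vee$ which contribute to $W$ by Proposition \ref{bgg}. The remaining components are generic, and so are already standard modules. Products of standard modules on distinct lines are standard. We obtain a resolution of $\pi_1\otimes\pi_2^\vee$ whose term in degree $i$ is
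$$\bigoplus_{\ell(w)=i}N_w,\qquad N_w=M_w\otimes M'_w,$$
with $M_w,M'_w$ standard. The factors of $M_w$ and of $M'_w$ are attached to the arcs of colour $1$ and to the duals of the arcs of colour $2$, apart from the fixed generic components. The component $\varphi:N_w\to N_{w'}$ of the differential is injective if $w\to w'$, and zero otherwise.

Let $(D,\partial)$ be the complex of Whittaker coinvariants of this resolution. Choose a basis vector $w$ of the line $\Wh(N_w)$, and use the dual Whittaker functional to define $\Psi_w(s,\cdot)$. If $w\to w'$, then $\varphi$ induces multiplication by a scalar $c(w,w')$ on these lines. This scalar is nonzero since $\Wh$ is exact, and
$$\Psi_{w'}(s,\varphi v)=c(w,w')\Psi_w(s,v).$$

We have $\Ext^i[\pi_1,\pi_2]\cong\Ext^i[\pi_1\otimes\pi_2^\vee,\C]$, cf.\ \cite[\S2]{Pr}. By Theorem \ref{chan}, these groups are the cohomology of the complex formed by the one dimensional spaces $\Hom_{\GL_n(F)}[N_w,\C]$.

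By Theorem \ref{jpss} and (\ref{pole}), the largest order of a pole of $\Psi_w(s,v)$ at $s=1/2$ is $h(w)+h_0$. Here $h_0$ comes from the generic components and is independent of $w$. Therefore
$$\lambda_w(v)=\lim_{s\to1/2}(s-1/2)^{h(w)+h_0}\Psi_w(s,v)$$
is a nonzero invariant linear form, and it spans $\Hom_{\GL_n(F)}[N_w,\C]$. For $w\to w'$ we get $\lambda_{w'}\circ\varphi=c(w,w')\lambda_w$ if $h(w')=h(w)$, and $\lambda_{w'}\circ\varphi=0$ if $h(w')>h(w)$. These are all the cases, by Lemma \ref{weight}. So the complex of invariant forms is the dual of $(D,\partial_0)$.
\end{proof}

From now on, we use only that $\partial^2=0$ and that every arrow has a nonzero coefficient.

\section{Cancellation}

By \emph{time} $N$ we mean the point just after the $N$-th letter of $W$. The \emph{stack} of a diagram at that time is the list of its openings which have been read but not yet closed, from the oldest to the newest. The stack \emph{alternates} if no two neighbours in it have the same colour.

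Record at each closing the number of older openings of the same colour which remain in the stack. This sequence of numbers is the \emph{code} of the diagram. It determines the diagram, and its sum is $\ell$. The stack at time $N$ depends only on the code up to time $N$. We order diagrams lexicographically by their codes. A move lowers a diagram in this order: it lowers the entry at the closing of the inner arc, and changes no earlier entry.

Fix a set $T$ of times, and call a diagram \emph{critical} if its stack alternates at all times in $T$. If $w$ is not critical, let $N$ be the first time in $T$ at which its stack does not alternate. Take the oldest two neighbours of the same colour in this stack, and exchange their closings. This defines an involution on the non-critical diagrams, which preserves $N$ and the code up to time $N$.

\begin{lemma}\label{matching}
This involution is a matching to which Lemma \ref{morse} applies, both for $\partial$ and for $\partial_0$. Matched diagrams have the same value of $h$. A zigzag from $w$ to $w'$ has $w'<w$, and all its diagrams lie between $w'$ and $w$.
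\end{lemma}

\begin{proof}
Fix $N$ and the code up to time $N$, and call the resulting set of diagrams a block. Regard each critical diagram as a block by itself. The blocks are intervals for the lexicographic order.

A diagram in a non-critical block is described by two permutations, one for each colour, which match the openings not yet closed at time $N$ with the remaining closings. The sum of their lengths is $\ell$ up to a constant, and the involution is multiplication by a fixed simple reflection. So it matches the diagram $v$ in which the two arcs are nested with the diagram $v^*$ in which they cross, and $v\to v^*$. An arc caught by this move would lie between the two neighbours in the stack at time $N$. Hence no arc is caught, and $h(v)=h(v^*)$.

By the lifting property of the Bruhat order \cite[Proposition 2.2.7]{BB}, the only lower diagram $v'$ in the same block with $v\to v'$ is $v^*$. Thus each forward arrow of a cycle or of a zigzag passes to a strictly smaller block, while each backward arrow stays within a block. This excludes cycles, and proves the last assertion.
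\end{proof}

\begin{prop}\label{vanish}
If {\rm(a)} or {\rm(b)} fails, then $(D,\partial_0)$ is acyclic.
\end{prop}

\begin{proof}
Suppose that $|f_1-f_2|\geq2$ at time $N$, or that the last two letters before time $N$ are $o_ko_k$. Then no diagram is critical for $T=\{N\}$, and Lemma \ref{morse} applies.

The case of two letters $c_kc_k$ reduces to this one by reading $W$ backwards and interchanging openings with closings. This operation preserves $\ell$, the arrows and $\chi$, and therefore also $\partial_0$.
\end{proof}

Assume from now on that (a) and (b) hold, and let $T$ be the set of odd times. These are the times at which brackets begin and end. Call a bracket of two closings a \emph{switch}. Number the switches $\sigma=1,\dots,k$ in order, and let $t_\sigma$ be their heights. Let $s$ be the sum of the heights of the brackets $(o_ic_i)$ and $(c_io_i)$, for $i=1,2$.

\begin{lemma}\label{critical}
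The critical diagrams $e_j$ are indexed by the vectors $j=(j_1,\dots,j_k)$ of integers with $0\leq j_\sigma\leq2t_\sigma-1$, and their order is the lexicographic order of the $j$. We have
$$\ell(e_j)=s+\sum_\sigma j_\sigma,\qquad h(e_j)={\rm const}-\sum_\sigma\lceil j_\sigma/2\rceil.$$
The two arcs of $e_j$ which close at the switch $\sigma$ cross if and only if $j_\sigma$ is even.
\end{lemma}

\begin{proof}
Before a bracket of height $t$, an alternating stack has colours $ABA\cdots BA$, with $t+1$ entries of one colour $A$ and $t$ of the other colour $B$. By (a), the bracket begins with $o_B$ or $c_A$. By (b), there are six possible brackets. For five of them there is exactly one way of ending with an alternating stack:
$$\begin{array}{c|c|c}
\text{bracket}&\text{opening which is closed}&\text{entry of the code}\\ \hline
(o_Bo_A)&\text{none}&\\
(o_Bc_A),\ (c_Ao_B)&\text{the oldest }A&0\\
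(o_Bc_B)&\text{the newest }B&t\\
(c_Ao_A)&\text{the newest }A&t
\end{array}$$
The last letter of $W$ contributes the entry $0$.

The sixth bracket is the switch $(c_Ac_B)$. It leaves an alternating stack exactly when it closes two neighbours. Let these be in positions $j+1$ and $j+2$, where $0\leq j\leq2t-1$. The two entries of the code are then $\lceil j/2\rceil$ and $\lfloor j/2\rfloor$. The two arcs cross when the one of colour $A$, which closes first, is the older, that is, when $j$ is even.

Finally, $\chi$ is the sum over all closings of the number of newer openings of the other colour in the stack. The switch contributes $2t-2\lceil j/2\rceil$ to this sum, and the other letters contribute amounts independent of the critical diagram. Lemma \ref{weight} now gives the formula for $h$.
\end{proof}

Let $(C,\bar\partial)$ be the complex with basis $e_j$ obtained from $(D,\partial)$ by Lemma \ref{morse}. Since $h$ never decreases along a zigzag, the part $\bar\partial_0$ of $\bar\partial$ which preserves $h$ is the differential obtained from $\partial_0$. Hence
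\begin{equation}\label{reduced}
H_i(D,\partial_0)\cong H_i(C,\bar\partial_0).
\end{equation}
For $S\subset\{1,\dots,k\}$, let $C_S$ be the span of the $e_j$ for which $j_\sigma$ is odd exactly when $\sigma\in S$.

\begin{lemma}\label{cube}
We have $\bar\partial=\sum_\sigma(d_\sigma+d'_\sigma)$ and $\bar\partial_0=\sum_\sigma d_\sigma$, for maps
$$d_\sigma:C_S\to C_{S\cup\{\sigma\}},\qquad d'_\sigma:C_{S\cup\{\sigma\}}\to C_S\qquad(\sigma\notin S),$$
extended by zero on the other summands. For $\sigma\neq\sigma'$, each of $d_\sigma,d'_\sigma$ anticommutes with each of $d_{\sigma'},d'_{\sigma'}$.
\end{lemma}

\begin{proof}
For an arbitrary diagram $w$, let $S(w)$ be the set of switches at which the two closing arcs do not cross. Thus $e_j\in C_{S(e_j)}$. The two arcs closing at a switch cross exactly when the one which closes first is the older.

Matched diagrams have the same set $S(w)$. Indeed, a switch lies entirely before or entirely after the odd time $N$. The switches before it are unaffected. For those after it, note that the two exchanged openings are in the same position relative to every opening of the other colour which is closed after time $N$.

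Next, suppose that a move removes $\sigma$ from $S(w)$. One of the two closings of $\sigma$ takes part in the move. Let $A$ be the arc ending at the other closing, which has the other colour. There are two cases.
\begin{itemize}
\item The first closing of $\sigma$ receives an older opening. Then it was the closing of the inner arc of the move.
\item The second closing of $\sigma$ receives a newer opening. Then it was the closing of the outer arc.
\end{itemize}
In both cases $A$ opens between the two exchanged openings. It also closes between the two closings of the move, because the two letters of $\sigma$ are consecutive. So $A$ is caught. Different switches give different arcs $A$. By Lemma \ref{weight}, every arrow $w\to w'$ therefore satisfies
\begin{equation}\label{monotone}
|S(w)\setminus S(w')|\leq h(w')-h(w).
\end{equation}
Adding along a zigzag, we see that (\ref{monotone}) holds whenever $w'$ occurs in $\bar\partial w$.

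By Lemma \ref{critical}, the number $\ell+2h+|S|$ is the same for all critical diagrams. Suppose that $w'$ occurs in $\bar\partial w$, and put $m=h(w')-h(w)\geq0$. Then $|S(w')|-|S(w)|=1-2m$, and (\ref{monotone}) gives $2m-1\leq m$. If $m=0$, no element of $S(w)$ is lost, so exactly one is gained. If $m=1$, exactly one is lost and none is gained. This proves the first assertion. The second follows by decomposing $\bar\partial^2=0$ according to the change in $S$.
\end{proof}

Write $\one_\sigma$ for the $\sigma$-th coordinate vector, and order $\Z^k$ lexicographically.

\begin{lemma}\label{triangular}
The vector $(d_\sigma+d'_\sigma)e_j$ is a combination of the $e_{j'}$ with $j'\leq j-\one_\sigma$. If $j_\sigma>0$, the coefficient of $e_{j-\one_\sigma}$ is nonzero.
\end{lemma}

\begin{proof}
If $e_{j'}$ occurs, then $j'<j$ by Lemma \ref{matching}, and $j'_\sigma\neq j_\sigma$. So $j'<j-\one_\sigma$, unless $j'$ agrees with $j$ before $\sigma$ and $j'_\sigma=j_\sigma-1$. Suppose that we are in this last case. We show that there is a zigzag from $e_j$ to $e_{j'}$ only if $j'=j-\one_\sigma$, and that there is then exactly one.

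By Lemma \ref{matching}, all the diagrams of such a zigzag have the same code before the switch $\sigma$. In particular, their stacks alternate at all odd times up to the beginning of $\sigma$. So the backward arrows do not change the two entries of the code at $\sigma$. A forward arrow can only lower these entries, since each is the first entry of its colour after the common part of the code. Their sum drops by one in all. Hence exactly one forward arrow $v\to v'$ changes them, and $v,v'$ agree with $e_j,e_{j'}$ respectively up to the end of $\sigma$.

This move exchanges the opening closed by one letter of $\sigma$ with the next older opening of that colour in the stack. It does not change the code after $\sigma$. At the end of $\sigma$, the stacks of $v$ and $v'$ have the same alternating sequence of colours. They therefore have the same sequence of colours at all later times. It follows that $v$ and $v'$ are both critical, both upper, or both lower.

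But a forward arrow of a zigzag starts at a critical or upper diagram, and ends at a critical or lower one. So $v$ and $v'$ are critical. The zigzag is then the single arrow $e_j\to e_{j'}$, and $j'=j-\one_\sigma$. Conversely, the move just described is an arrow $e_j\to e_{j-\one_\sigma}$, and its coefficient is nonzero.
\end{proof}

\section{A complete intersection}

We keep the assumptions (a) and (b). By Lemma \ref{triangular}, the map $d'_\sigma:C_{S\cup\{\sigma\}}\to C_S$ is triangular with nonzero diagonal entries, for the bijection $j\mapsto j-\one_\sigma$ between the two bases. It is therefore an isomorphism. Let $\epsilon_\sigma:C_S\to C_{S\cup\{\sigma\}}$ be its inverse. Put
$$\mathcal L=C_\emptyset,\qquad x_\sigma=d'_\sigma d_\sigma:\mathcal L\to\mathcal L.$$
The map $\epsilon_\sigma$ raises $\ell$ by one, and $x_\sigma$ lowers it by two.

\begin{lemma}\label{koszul}
The operators $x_\sigma$ commute, and $(C,\bar\partial_0)$ is the Koszul complex of $x_1,\dots,x_k$ acting on $\mathcal L$.
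\end{lemma}

\begin{proof}
By Lemma \ref{cube}, for $\sigma\neq\sigma'$ the map $\epsilon_\sigma$ anticommutes with $\epsilon_{\sigma'}$ and with $d_{\sigma'}$, on every $C_S$ with $\sigma,\sigma'\notin S$. The product $\epsilon_S$ of the $\epsilon_\sigma$ for $\sigma\in S$, taken in increasing order, identifies $\mathcal L$ with $C_S$. On $\mathcal L$ we have $d_\sigma=\epsilon_\sigma x_\sigma$. So for $v\in\mathcal L$ and $\sigma\notin S$,
$$d_\sigma\epsilon_Sv=(-1)^{|S|}\epsilon_S\epsilon_\sigma x_\sigma v=\epsilon_\sigma\epsilon_S\,x_\sigma v.$$
This is the Koszul differential. It also gives $d_\sigma d_{\sigma'}v=\epsilon_\sigma\epsilon_{\sigma'}x_\sigma x_{\sigma'}v$. Since the $d_\sigma$ anticommute, the $x_\sigma$ commute.
\end{proof}

Thus $\mathcal L$ is a module over $R=\C[x_1,\dots,x_k]$.

\begin{lemma}\label{ci}
We have $\mathcal L\cong R/(g_1,\dots,g_k)$, where the $g_\sigma$ form a regular sequence and $g_\sigma$ is homogeneous of degree $t_\sigma$. The generator of $\mathcal L$ lies in degree $\ell=s+\sum_\sigma(2t_\sigma-2)$.
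\end{lemma}

\begin{proof}
Let $J=(2t_1-2,\dots,2t_k-2)$, and let $\alpha$ be a vector of nonnegative integers. By Lemma \ref{triangular}, $x^\alpha e_J$ is a combination of the $e_j$ with $j\leq J-2\alpha$. If $\alpha_\sigma<t_\sigma$ for all $\sigma$, the coefficient of $e_{J-2\alpha}$ is nonzero. The vectors $x^\alpha e_J$ with $\alpha_\sigma<t_\sigma$ for all $\sigma$ therefore form a basis of $\mathcal L$, related to the basis $e_j$ by a triangular matrix. In particular $e_J$ generates $\mathcal L$, and $\dim\mathcal L=\prod t_\sigma$.

The $\sigma$-th coordinate of $J-2t_\sigma\one_\sigma$ is negative. So every $e_j$ which occurs in $x_\sigma^{t_\sigma}e_J$ has $(j_1,\dots,j_{\sigma-1})<(J_1,\dots,J_{\sigma-1})$. Consequently $x_\sigma^{t_\sigma}e_J$ is a combination of basis vectors $x^\alpha e_J$ with $(\alpha_1,\dots,\alpha_{\sigma-1})\neq0$. Comparing values of $\ell$, these monomials have degree $t_\sigma$. Hence $e_J$ is killed by a homogeneous polynomial
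$$g_\sigma\in x_\sigma^{t_\sigma}+(x_1,\dots,x_{\sigma-1})R$$
of degree $t_\sigma$.

The only common zero of $g_1,\dots,g_k$ is the origin. So they form a regular sequence, and $R/(g_1,\dots,g_k)$ has dimension $\prod t_\sigma$. Its surjection onto $\mathcal L$ is therefore an isomorphism.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:} If (a) or (b) fails, the Ext groups vanish by Propositions \ref{complex} and \ref{vanish}. Suppose that both hold. By Proposition \ref{complex}, (\ref{reduced}) and Lemma \ref{koszul}, the Ext groups are dual to $\Tor^R_*(\mathcal L,\C)$, with a grading which we now make explicit.

The summands $C_S$ with $|S|=k-r$ form homological degree $r$ of the Koszul complex. A vector $\epsilon_Sx^\alpha e_J$ in such a summand has internal degree $p=|\alpha|+r$. Its degree in $C$ is
$$\ell=s+\sum_\sigma(2t_\sigma-2)-2|\alpha|+(k-r)=s+\sum_\sigma(2t_\sigma-1)-2p+r.$$
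By Lemma \ref{ci}, the Koszul complex on $g_1,\dots,g_k$ is the minimal free resolution of $\mathcal L$. So $\Tor^R_*(\mathcal L,\C)$ has a basis indexed by the subsets $I\subset\{1,\dots,k\}$, with $r=|I|$ and $p=\sum_{\sigma\in I}t_\sigma$. The class attached to $I$ has
$$\ell=s+\sum_{\sigma\notin I}(2t_\sigma-1).$$
Summing over $I$ gives $P=\tau^s\prod_\sigma(1+\tau^{2t_\sigma-1})$. This is the asserted product, and it is nonzero. \qed

\section{Ext groups between two ladders}

The branching law contains the corresponding result for a single group. Let $\pi,\pi'$ be ladders of $\GL_m(F)$, $m\geq1$. If their cuspidal supports differ, all the Ext groups between them vanish. Suppose that the supports are equal, and choose $\rho$ so that all the endpoints are integers. For $x\in\Z$, let $\mu(x)$ be the multiplicity of $\rho\nu^{x+1/2}$ in the support.

\begin{thm}\label{same}
Let $X$ be the set of integers which are upper endpoints for exactly one of $\pi,\pi'$, and put $s=\sum_{x\in X}\mu(x)$. Then
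$$\sum_i\dim\Ext^i_{\GL_m(F)}[\pi,\pi']\,\tau^i=\tau^s\prod_{x\,:\,\mu(x)>\mu(x-1)}\bigl(1+\tau^{2\mu(x)-1}\bigr).$$
\end{thm}

\begin{proof}
Let $(\beta_i,\gamma_i)$, $1\leq i\leq r$, be the segments of $\pi$. Let $\pi_1$ be the ladder with the $r+1$ upper and $r+1$ lower endpoints
$$\gamma_1+\tfrac12,\ \gamma_1-\tfrac12,\ \gamma_2-\tfrac12,\ \dots,\ \gamma_r-\tfrac12
\qquad\text{and}\qquad
\beta_1+\tfrac12,\ \dots,\ \beta_r+\tfrac12,\ \beta_r-\tfrac12.$$
It is a non-generic representation of some $\GL_{n+1}(F)$ with $n\geq m$.

By \cite[\S5]{LM}, the highest derivative of a ladder is obtained by raising each lower endpoint as far as possible, subject to its staying at most its own upper endpoint and below the preceding lower endpoint of the original ladder. For $\pi_1$ this empties the first segment, and leaves the segments $(\beta_i-\frac12,\gamma_i-\frac12)$. So the highest derivative of $\pi_1$ is $\nu^{-1/2}\pi$.

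Put $\pi_2=\pi'\times\eta$, where $\eta$ is an irreducible generic representation of $\GL_{n-m}(F)$ whose support avoids the line of $\pi'$. The layers of the Bernstein--Zelevinsky filtration of $\pi_1$ contribute to $\Ext^*_{\GL_n(F)}[\pi_1,\pi_2]$ the groups
$$\Ext^*_{\GL_{n+1-k}(F)}[\nu^{1/2}\pi_1^{(k)},{}^{(k-1)}\pi_2],\qquad k\geq1,$$
where the superscripts denote right and left derivatives, cf.\ \cite[\S4]{Pr} and \cite[\S2]{CS}. If $n+1-k<m$, the first argument is zero. If $n+1-k>m$, every constituent of the second argument has support meeting that of $\eta$, so the groups vanish. If $n+1-k=m$, the first argument is $\pi$, and by the Leibniz rule the part of the second which is supported on the line of $\pi'$ is $\pi'$. Hence
$$\Ext^i_{\GL_n(F)}[\pi_1,\pi_2]\cong\Ext^i_{\GL_m(F)}[\pi,\pi'].$$

It remains to write down the word. Between its first letter $o_1$ and its last letter $c_1$, each integer $x$, taken in decreasing order, contributes as follows.
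\begin{itemize}
\item If $\mu(x)<\mu(x-1)$, it contributes $(o_2o_1)$.
\item If $\mu(x)>\mu(x-1)$, it contributes $(c_1c_2)$.
\item If $\mu(x)=\mu(x-1)$, then for each of $\pi,\pi'$ the point $x$ is either both an upper and a lower endpoint, or neither. It contributes $(c_1o_1)$ if it is an endpoint for $\pi$ only, and $(o_2c_2)$ if for $\pi'$ only. It contributes $(c_1o_2)(c_2o_1)$ if it is an endpoint for both, and nothing otherwise.
\end{itemize}
Each contribution starts with $f_1=f_2+1$ and at height $\mu(x)$. It begins with $o_2$ or $c_1$, and ends with $o_1$ or $c_2$. So (a) and (b) hold, and Theorem \ref{main} gives the formula.
\end{proof}

For example, the self-extensions of $U(a,b)$ have the Betti numbers of the compact unitary group of rank $\min(a,b)$. If the support is a segment without multiplicities, the polynomial is $\tau^{|X|}(1+\tau)$, as in \cite{Dat} and \cite{Or}.

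\begin{remark}
The Aubert--Zelevinsky dual of a ladder is again a ladder, cf.\ \cite{LM}. So if $\pi_1$ and $\pi_2$ are products of ladders on distinct lines, Theorem \ref{main} and the duality theorem \cite[Theorem 8.1]{Pr} also determine all the groups $\Ext^i_{\GL_n(F)}[\pi_2,\pi_1]$.
\end{remark}

The proof of Proposition \ref{complex} applies whenever $\pi_1$ and $\pi_2^\vee$ have finite resolutions by direct sums of standard modules. It does not apply directly to a product of ladders on one line, because the product of their resolutions can have terms which are not standard. This is what keeps a general pair of unitary representations out of reach here.

\begin{question}
Is there a closed formula for $P[\pi_1,\pi_2]$ for all pairs of irreducible unitary representations? Are its lowest and highest nonzero coefficients always equal to $1$?
\end{question}

\end{document}
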